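# The functional renormalization group for decaying Navier–Stokes turbulence beyond one loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** At one loop, the functional renormalization group (FRG) predicts a linear cusp, $\zeta_2=1$, for the velocity correlation of three-dimensional decaying turbulence. Whether higher loops change this was left open. We show that they do. In every dimension $N\ge3$, the two-loop $\beta$-function contains an eddy viscosity generated by the pressure, which we compute in closed form. It is negative for every spectrum, and infinite whenever the one-loop term dissipates energy. On a three-dimensional cusp of slope $b$ it diverges with the cutoff as $-\frac1{15}b^2t^3\ln\Lambda$, and no renormalization of the viscosity restores the cusp. A dissipative power-law fixed point at two loops requires $1<\zeta_2\le4/3$. We also prove that the $\ell$-loop coefficient of the small-time expansion is finite for $2-2/\ell<\zeta_2<2$, with a scale-independent energy flux at $\zeta_2=2\ell/(\ell+1)$. For rough Gaussian data, this expansion describes all Leray solutions in the inviscid limit, up to an explicit order in time.

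## 1. Introduction

Deriving the exponent $\zeta_2$ of the second-order structure function from the Navier–Stokes (NS) equation is an old problem. Kolmogorov's dimensional argument gives $2/3$. Closures give values that depend on the time scale put into them; the Markovian random-coupling model [2], for instance, gives $1$.

Fedorenko, Le Doussal and Wiese [1] proposed a scheme with no such input. One expands the two-point function in time, starting from Gaussian data, and rewrites its time derivative in terms of the two-point function itself. This produces an FRG equation ordered by the number of loops. They derived its one-loop term, and found that in three dimensions it selects $\zeta_2=1$. They asked whether two or more loops correct this value.

The Burgers equation suggests that they do not. Its FRG is that of pinned elastic manifolds, where the cusp survives at two loops [3,4]. A stronger singularity, the "super-cusp", is cancelled there by a finite anomalous term.

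Our aim is to decide this question for NS. We obtain four results, for every dimension $N\ge3$.

**(i) The two-loop term** (section 5). For an isotropic spectrum $\Delta$, it is finite if and only if
$$I=\int_{\mathbf p,\mathbf q}\min(p,q)^2\,\Delta(p)\Delta(q)<\infty .\tag{1}$$
This fails for $\zeta_2\le1$. Condition (1) also forces the one-loop dissipation to vanish.

**(ii) The cusp** (sections 5 and 6). For $\zeta_2=1$ the divergence is a logarithm, whose exact coefficient is given in (20). A viscosity counterterm leaves an energy flux that grows as $K\ln K$ with the wave number. Dissipative power-law fixed points of the two-loop equation can only have $1<\zeta_2\le4/3$.

**(iii) All orders** (section 4). The $\ell$-loop coefficient of the small-time expansion converges in both the infrared and the ultraviolet for $2-2/\ell<\zeta_2<2$. Its flux scales as $K^{2\ell-(\ell+1)\zeta_2}$.

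**(iv) Actual solutions** (section 7). For rough periodic Gaussian data, the expansion holds for every Leray solution as $\nu\to0$, at all orders below $t^{(2+\zeta_2)/(2-\zeta_2)}$.

These results concern the loop expansion and its range of validity. We do not construct a two-loop fixed point, nor determine the exponent of developed turbulence.

Section 2 fixes notations and section 3 reviews earlier work. The results are derived in sections 4 to 7. Appendix A proves the bounds on vertices used throughout, and Appendix B contains the two-loop algebra.

## 2. Model and notations

We consider, in integer dimension $N\ge3$,
$$\partial_tv=\nu\nabla^2v-P(v\cdot\nabla v),\qquad P=1-Q,\qquad Q_{ij}=\partial_i\partial_j\nabla^{-2}.\tag{2}$$
The initial field $v_0$ is centered, homogeneous and Gaussian, with spectral tensor $P_{ij}(\mathbf k)\Delta(k)$, where $k=|\mathbf k|$. Except in section 7, space is infinite and $\nu=0$. We write $\int_{\mathbf k}=\int d^Nk/(2\pi)^N$. Brackets denote Gaussian averages, and an overbar an average over directions. The constants $C,c>0$ may change from line to line.

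Except for the pure power law in section 6.2, we assume that for some $\delta>0$
$$0\le\Delta(k)\le C(1+k)^{-N-\delta}.\tag{3}$$
The spectrum has exponent $\zeta_2\in(0,2)$ if $\Delta(k)\simeq Ak^{-N-\zeta_2}$ at large $k$. We set $\eta=2-\zeta_2$.

For $\zeta_2=1$, the slope $b$ of the cusp is defined by $\int_{\mathbf k}\Delta(k)(1-\cos\mathbf k\cdot\mathbf r)\simeq br$ at small $r$. With $S_N$ the area of the unit sphere,
$$b=\frac\pi2\,A'\,\overline{|\cos\theta|},\qquad A'=\frac{S_NA}{(2\pi)^N}.\tag{4}$$
For $N=3$, $b=A/8\pi$ is also the slope of the longitudinal structure function.

Loop integrals are defined with the spectrum $\Delta_\Lambda(k)=\chi(k/\Lambda)\Delta(k)$ and the limit $\Lambda\to\infty$. Here $\chi$ is any smooth, non-increasing, compactly supported function equal to $1$ near $0$.

The energy below wave number $K$ is
$$\mathcal E_K=\tfrac12\langle v\cdot f_Kv\rangle,\qquad f_K(k)=(1+k^2/K^2)^{-M},\tag{5}$$
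where $M$ is a fixed integer, large compared with $N$ and with the loop order.

## 3. Known results

### 3.1 One loop

The equation of [1] is $\partial_t\Delta=t\beta_1$, where, with $\mathbf p=\mathbf k-\mathbf q$,
$$\beta_1(k)=\frac2{N-1}\int_{\mathbf q}\frac{k^2q^2-(\mathbf k\cdot\mathbf q)^2}{k^2q^2p^2}\Big[(k^2-q^2)(p^2-q^2)+(N-2)k^2p^2\Big]\Delta(q)\big[\Delta(p)-\Delta(k)\big].$$
For a pure power law with $0<\zeta_2<2$, the integral converges when angles are integrated first near $\mathbf q=0$, $\mathbf k$ and $\infty$. One has [1, section 5.2]
$$\beta_1(k)=C_1(\zeta_2)A^2k^{2-2\zeta_2-N},\qquad C_1(1)=0.\tag{6}$$
For $N\ge3$ no other root was found in $(0,2)$. With a smooth infrared regularization, such as $\Delta=A(k^2+k_0^2)^{-(N+\zeta_2)/2}$, equation (6) holds at large $k$ up to $O(k^{-N-\zeta_2})$.

### 3.2 Related work

The linear response of isotropic turbulence to a weak strain, at first order in time, is due to Crow [5]. Section 5 carries this calculation to the next non-vanishing order. Small-time expansions from Gaussian data were studied in large dimension in [6].

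Order-by-order locality is known for a different, line-renormalized expansion [7]. In cosmological perturbation theory, ultraviolet convergence deteriorates with the loop order [8]; result (iii) is an incompressible counterpart of that power counting. Evidence for an obstruction in the $\varepsilon$-expansion of stirred fluids, again a different scheme, is reported in [9].

Appendix A builds on the analyticity in time of Euler trajectories [10]. Isett [11] proved related bounds on time derivatives, for solutions that are Hölder continuous at all times. Section 7 assumes regularity only at $t=0$, and uses the standard relative-energy inequality [12].

## 4. FRG equations beyond one loop

### 4.1 Loop expansion

Write the formal Taylor series of the velocity as $v=\sum_{n\ge1}t^{n-1}F_n(v_0,\dots,v_0)$. The symmetric forms $F_n$ obey
$$F_1(v_0)=v_0,\qquad(n-1)F_n=-\mathrm{Sym}\sum_{j=1}^{n-1}P(F_j\cdot\nabla F_{n-j}).$$
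On $n$ transverse plane waves of unit amplitude, $F_n$ is a plane wave of momentum $\mathbf k=\sum_j\mathbf q_j$. We denote its amplitude by $F_n(\mathbf q_1,\dots,\mathbf q_n)$. Sums over the polarizations of contracted legs are understood.

Averaging gives $\Delta_t=\Delta+\sum_{\ell\ge1}t^{2\ell}c_\ell[\Delta]$, with $c_\ell$ homogeneous of degree $\ell+1$. By Wick's theorem,
$$(N-1)c_1(k)=6\Delta(k)\int_{\mathbf q}F_1(-\mathbf k)\cdot F_3(\mathbf k,\mathbf q,-\mathbf q)\Delta(q)+2\int_{\mathbf q}|F_2(\mathbf q,\mathbf k-\mathbf q)|^2\Delta(q)\Delta(|\mathbf k-\mathbf q|),\tag{7}$$
$$\begin{aligned}(N-1)c_2(k)={}&30\,\Delta(k)\int_{\mathbf p,\mathbf q}F_1(-\mathbf k)\cdot F_5(\mathbf k,\mathbf p,-\mathbf p,\mathbf q,-\mathbf q)\,\Delta(p)\Delta(q)\\
&+24\int_{\mathbf p,\mathbf q}F_2(-\mathbf p,\mathbf p-\mathbf k)\cdot F_4(\mathbf p,\mathbf k-\mathbf p,\mathbf q,-\mathbf q)\,\Delta(p)\Delta(|\mathbf k-\mathbf p|)\Delta(q)\\
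&+9\,\Delta(k)\Big|\int_{\mathbf q}F_3(\mathbf k,\mathbf q,-\mathbf q)\Delta(q)\Big|^2\\
&+6\int_{\mathbf p,\mathbf q}|F_3(\mathbf p,\mathbf q,\mathbf k-\mathbf p-\mathbf q)|^2\Delta(p)\Delta(q)\Delta(|\mathbf k-\mathbf p-\mathbf q|).\end{aligned}\tag{8}$$
Inverting the series as prescribed in [1] yields
$$\partial_t\Delta=t\beta_1+t^3\beta_2+\dots,\qquad\beta_1=2c_1,\qquad\beta_2=4c_2-4c_1\big[\Delta,c_1[\Delta]\big].\tag{9}$$
Here $c_1[\cdot,\cdot]$ is the symmetric bilinear form associated with (7). We call the last term of (9) the repeated one-loop term.

The $\ell$-loop energy flux is $\Pi_\ell(K)=-\frac{N-1}2\int_{\mathbf k}f_K\beta_\ell$, so that $\partial_t\mathcal E_K=-t\Pi_1-t^3\Pi_2-\dots$

### 4.2 Bounds on the vertices

Let $G_n$ be the symmetric form giving the coefficient of $t^{n-2}$ in the spatial mean of $\frac12v\cdot f_Kv$. Appendix A proves, for all $n\ge2$ and uniformly in $K$,
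$$|F_n(\mathbf q_1,\dots,\mathbf q_n)|\le C_n\,k\prod_{j=3}^n(k+q_j),\tag{10}$$
$$|G_n(\mathbf q_1,\dots,\mathbf q_n)|\le C_n\prod_{j=3}^nq_j.\tag{11}$$
By symmetry, *any two* momenta may be left out of these products, in particular the two largest. The bounds express cancellations between diagrams.

We also need an elementary fact.

**(R)** Let $g$ be a rational function of bounded degree, without poles in $|x|<2d$, and with $|g|\le g_*$ on $[0,d]$. Then $|g(x)-g(0)|\le Cg_*x/d$ on $[0,d]$.

Indeed, the denominator $\prod_i(1-x/x_i)$ is bounded above and below on $[0,d]$, with derivative $O(1/d)$. The numerator is therefore a polynomial of size $O(g_*)$ there. By Markov's polynomial inequality its derivative is $O(g_*/d)$.

### 4.3 Energy flux to all orders

The coefficient of $t^{2\ell}$ in $\mathcal E_K$ is
$$\frac{N-1}2\int_{\mathbf k}f_Kc_\ell=\int_{\mathbf q_0,\dots,\mathbf q_\ell}W_\ell\prod_{i=0}^\ell\Delta(q_i),\qquad W_\ell=(2\ell+1)!!\,G_{2\ell+2}(\mathbf q_0,-\mathbf q_0,\dots,\mathbf q_\ell,-\mathbf q_\ell).$$
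Order the momenta as $q_0\le\dots\le q_\ell$. The kernel $W_\ell$ is a finite sum of terms $f_K(k)F_n\cdot F_{n'}$, where $n+n'=2\ell+2$ and $\mathbf k$ is a partial sum of the $\pm\mathbf q_i$. Each product obeys
$$|F_n\cdot F_{n'}|\le Ck^2\prod_{i=1}^{\ell-1}(k+q_i)^2.\tag{12}$$
For $n,n'\ge2$, apply (10) to both factors and include $\pm\mathbf q_\ell$ among the four omitted legs. For $n=1$, the leg of $F_{n'}$ with momentum $\mathbf k$ supplies the second factor $k$, and we omit the largest remaining pair.

We claim that
$$|W_\ell|\le C\min(q_0,K)^2\;q_1^2\cdots q_{\ell-1}^2\;\min(1,q_\ell^2/K^2).\tag{13}$$
Without the last factor, this follows from (11) if $q_0\le K$, and from (12) and $M\ge\ell$ if $q_0\ge K$. Next, $W_\ell$ is rational in $x=K^{-2}$, with poles only at $|x|\ge c/q_\ell^2$. It vanishes at $x=0$, because smooth flows conserve energy. Hence (R) supplies the last factor.

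Insert a power law and integrate (13) over $\mathbf q_0,\dots,\mathbf q_{\ell-1}$. The result is at most
$$C\int_0^\infty\frac{dq}q\,\min(q,K)^\eta\,q^{\ell\eta-2}\min(1,q^2/K^2),$$
which converges at both ends if $0<\eta<2/\ell$. Rescaling all momenta by $K$ and using dominated convergence gives, as $K\to\infty$,
$$\int_{\mathbf k}f_Kc_\ell=\big[a_\ell(\zeta_2)A^{\ell+1}+o(1)\big]K^{2\ell-(\ell+1)\zeta_2},\qquad2-\frac2\ell<\zeta_2<2.\tag{14}$$
The finite constant $a_\ell$ depends on neither the cutoff nor the large scales. This is result (iii). Energy is conserved at order $t^{2\ell}$ if $\zeta_2>2\ell/(\ell+1)$, and the flux tends to a constant at $\zeta_2=2\ell/(\ell+1)$.

For $\ell=1$ and a general spectrum, (13) and dominated convergence give
$$I<\infty\quad\Longrightarrow\quad\lim_{K\to\infty}\Pi_1(K)=0.\tag{15}$$

## 5. The two-loop eddy viscosity

### 5.1 Isolating the divergence

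Fix $k>0$. Under (3), only the first line of (8) can make $\beta_2(k)$ diverge as $\Lambda\to\infty$.

By (10), the kernels of the other three lines are bounded by $Ck^2(k+p)^2$, $Ck^4$ and $Ck^2(k+q)^2$ respectively. The convolution $\Delta*\Delta$ also satisfies (3). The worst integral left is thus $\int^\infty d^Nq\,q^{2-2N-2\delta}$, which converges.

For the repeated one-loop term, put $\Delta'=c_1[\Delta_\Lambda]$. By (7) and (10), it converges pointwise and satisfies $|\Delta'(q)|\le Cq^2(1+q)^{-N-\delta}$. The only integral not controlled by this bound is $\int_{\mathbf q}F_3(\mathbf k,\mathbf q,-\mathbf q)\Delta'(q)$. Along each line through $\mathbf q=0$, this vertex is a bounded, even, rational function, whose poles have modulus $k$. Its angular average at large $q$ is therefore a constant plus $O(k^4/q^2)$. The constant drops out, since $\int_{\mathbf q}\Delta'=0$ by energy conservation. The remainder converges.

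We can therefore write
$$\beta_2(k)=-2k^2\nu_2(k)\Delta(k)+\text{convergent},\qquad\nu_2(k)=\frac{\int_{\mathbf p,\mathbf q}h_{\mathbf k}(\mathbf p,\mathbf q)\Delta_\Lambda(p)\Delta_\Lambda(q)}{3(N-1)(N+2)},\tag{16}$$
where $h_{\mathbf k}$ is a constant multiple of $F_1\cdot F_5/k^2$. The quantity $t^3\nu_2$ is the two-loop eddy viscosity.

Take $q\le p$. By (10), $|h_{\mathbf k}|\le C(k+q)^2$. At fixed direction of $\mathbf k$, the kernel is rational in $k$. Its poles have modulus at least $d=\min(q,|\mathbf p+\mathbf q|,|\mathbf p-\mathbf q|)$. Hence (R) gives $|h_{\mathbf k}-h_0|\le Cq^2k/d$ for $k\le d/2$, and the same bound is trivial for $d/2\le k\le q$. Since $\overline{1/d}\le C/q$ for $N\ge3$,
$$|\overline{h_{\mathbf k}}-\overline{h_0}|\le Ck\min(p,q)\qquad\text{for }k\le\min(p,q).\tag{17}$$
It remains to compute $\overline{h_0}$.

### 5.2 Response to a uniform strain

Add a weak plane wave of momentum $\mathbf k$ to the Gaussian field. Let $U=\langle v\rangle$ and $w=v-U$. The $t^4$ coefficient of the linear response of $U$ is the $F_5$ integral in (8). Thus $\nu_2(0)$ can be read from
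$$\partial_tU=-P\,\mathrm{div}\langle w\otimes w\rangle=(t\nu_1+t^3\nu_2+\dots)\nabla^2U,\qquad k\to0.$$

We need the stress $\langle w\otimes w\rangle$ to first order in $k$. In the equation for $w$, changes of $U$ are $O(k^2)$. For generic $\mathbf p,\mathbf q$, all remaining projectors are smooth at $\mathbf k=0$. We may therefore expand the plane wave to first order in $x$. The constant part is removed by a Galilean shift. The antisymmetric part of the gradient produces no symmetric stress, by isotropy. This leaves $U=Sx$, with $S$ symmetric and traceless, and
$$\langle w\cdot Sw\rangle=-2(t\nu_1+t^3\nu_2+\dots)\,\mathrm{tr}S^2+O(S^3).$$

Pass to the coordinates $x'=e^{-tS}x$. There the vorticity two-form $\omega$ is the exterior derivative of the covector $e^{tS}w$. It is transported by the divergence-free field $e^{-tS}w$. Define, in these coordinates,
$$m=P(e^{tS}w),\qquad B=P(Sm)=Sm-\nabla\phi,\qquad(\iota_B\omega)_i=B_j(\partial_jm_i-\partial_im_j).$$
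To first order in $S$ we have $e^{-tS}w=m-2tB$. Hence
$$\partial_tm=-P(m\cdot\nabla m)+2tP(\iota_B\omega),\qquad w=m+tSm-2tB,$$
and
$$\langle w\cdot Sw\rangle=\langle m\cdot Sm\rangle+2t\langle|Sm|^2-2|B|^2\rangle .$$

The last term is already $O(S^2)$, so it can be evaluated in the unperturbed isotropic flow. There it is proportional to the conserved energy, and contributes only to
$$\nu_1=\frac{(N-2)(N+1)}{N(N-1)(N+2)}\langle v^2\rangle .$$
This agrees with the limit $q\gg k$ of the kernel in section 3.1.

For the first term, use $B\cdot\iota_B\omega=0$ and $\langle Sm\cdot(m\cdot\nabla m)\rangle=0$ to get
$$\frac d{dt}\langle m\cdot Sm\rangle=-2\langle m_im_j\partial_i\partial_j\phi\rangle=2\langle\mathsf p\,S_{ij}\partial_im_j\rangle,\qquad\mathsf p=-Q_{ij}(m_im_j).$$
This is the pressure–strain correlation. Its functional derivative with respect to $m$ is
$$Y=-4(m\cdot\nabla)\nabla\phi-2S\nabla\mathsf p .$$
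The correlation vanishes in the unperturbed flow, by isotropy. The strain changes $m$ by $t^2P(\iota_B\omega)+O(t^3)$. Integrating once in time,
$$\nu_2(0)=-\frac{\langle Y\cdot P(\iota_B\omega)\rangle_{t=0}}{6\,\mathrm{tr}S^2}.\tag{18}$$

Both factors in (18) are quadratic in the Gaussian field, so the five-leg vertex has been reduced to a single triad. Appendix B evaluates it. Since (18) holds for all isotropic spectra, it determines the symmetric kernel $\overline{h_0}$. We find $\overline{h_0}=\overline h$, where
$$\boxed{\;h=-(p^2+q^2)\sin^4\theta\left[\frac{N-3+2\cos^2\theta}{2(y^2+\sin^2\theta)}+\frac{2y^2\cos^2\theta}{(y^2+\sin^2\theta)^2}\right],\qquad y=\frac{p^2-q^2}{2pq}\;}\tag{19}$$
and $\theta$ is the angle between $\mathbf p$ and $\mathbf q$.

### 5.3 Sign and divergence

For $N\ge3$ both terms in the bracket are non-negative. Thus $\nu_2(0)<0$ for every non-zero spectrum. Moreover $(p^2+q^2)/(1+y^2)=4p^2q^2/(p^2+q^2)$, so
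$$\overline h\le-c\min(p,q)^2 .$$
By (17), $\overline{h_{\mathbf k}}$ obeys the same bound once $\min(p,q)\ge Ck$. The complementary region gives a convergent integral, and $|h_{\mathbf k}|\le C[k+\min(p,q)]^2$ everywhere.

It follows that *$\beta_2(k)$ has a finite limit if $I<\infty$. If $I=\infty$, it tends to $+\infty$ at every $k>0$ with $\Delta(k)>0$, for every cutoff function.* Together with (15), this proves result (i).

Higher loops cannot cancel the divergence identically, because their degrees in $\Delta$ differ. If $I=\infty$, the sum of the first $L\ge2$ loops stays finite on at most $L-1$ of the spectra $\lambda\Delta$, $\lambda>0$. Otherwise, inverting a Vandermonde matrix would show that $\beta_2$ is finite.

For the cusp, the error (17) is integrable. The leading behavior is
$$\int_{\mathbf p,\mathbf q}h\,\Delta_\Lambda(p)\Delta_\Lambda(q)\simeq A'^2\ln\Lambda\int_0^\infty\frac{dq}{q^2}\,\overline h\Big|_{p=1}.$$
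At $p=1$ we have $(1+q^2)\,dq/q^2=-2\,dy$, so the radial integral is elementary:
$$\int_0^\infty\frac{dq}{q^2}\,h=-\pi\sin^3\theta\,(N-3+4\cos^2\theta).$$
The angular averages are
$$\overline{|\cos\theta|}=\frac{\Gamma(\frac N2)}{\sqrt\pi\,\Gamma(\frac{N+1}2)},\qquad\overline{\sin^3\theta}=\frac{\Gamma(\frac N2)\Gamma(\frac N2+1)}{\Gamma(\frac{N-1}2)\Gamma(\frac{N+3}2)}=(N+3)\,\overline{\sin^3\theta\cos^2\theta}.$$
With (4) and (16), we obtain
$$\boxed{\;\nu_2(k)\simeq-\gamma_Nb^2\ln\Lambda,\qquad\gamma_N=\frac{2N(N^2-5)}{3(N+1)(N+2)(N+3)},\qquad\gamma_3=\frac1{15}\;}\tag{20}$$

## 6. Short-distance analysis: does the cusp survive?

At a fixed point the solution is self-similar, so $\partial_t\mathcal E_K$ is a linear combination of $\mathcal E_K$ and $K\partial_K\mathcal E_K$. Both are bounded by a multiple of the energy. The flux $t\Pi_1+t^3\Pi_2$ must therefore stay bounded as $K\to\infty$, and its limit is the dissipation rate. We test this condition on the power laws of section 3.1.

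### 6.1 Allowed exponents

For $\zeta_2\le1$ the two-loop term is infinite.

For $1<\zeta_2<2$, equation (14) controls $c_2$. By (6), $c_1[\Delta]$ has a tail of exponent $2\zeta_2-2\in(0,2)$. The bound (13) with $\ell=1$ then shows that the flux of the repeated one-loop term converges absolutely, with the same scaling. Hence, for a finite constant $\pi_2$,
$$\Pi_1=O(K^{2-2\zeta_2}),\qquad\Pi_2=\big[\pi_2(\zeta_2)A^3+o(1)\big]K^{4-3\zeta_2}.$$
There are three cases:

- For $\zeta_2>4/3$ there is no dissipation.
- For $\zeta_2=4/3$ the flux tends to a constant, in every dimension. This is the two-loop counterpart of the root $C_1(1)=0$.
- For $1<\zeta_2<4/3$ a bounded flux requires $\pi_2(\zeta_2)=0$.

A dissipative power-law fixed point thus needs $1<\zeta_2\le4/3$.

### 6.2 A viscosity counterterm does not restore the cusp

The divergence (16) has the form of a viscosity. One may try to cancel it by adding $-2\nu_c(\Lambda)k^2\Delta(k)$ to $\beta_2$, in the spirit of the anomalous term for Burgers.

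Insert the pure cusp $\Delta_\Lambda=Ak^{-N-1}\chi(k/\Lambda)$. The flux of $c_2$ is infrared convergent by (13). Since $C_1(1)=0$, the one-loop coefficient comes only from the cutoff. It obeys $|c_1(k)|\le Ck^{1-N}/\Lambda$ and vanishes for $k>C\Lambda$. Thus $\int_{\mathbf k}|c_1|\le C$, and (13) bounds the flux of the repeated one-loop term by $CK$. By homogeneity,
$$\Pi_2=K\,\psi(\Lambda/K).$$

To find $\psi$ at large argument, fix $K$ and first remove the modes below some $k_0$. The constants in section 5.1 grow polynomially in $k$, so we can integrate (16) and (20) against $f_K$. By (13), the removed region contributes at most $Ck_0\ln\Lambda+O(1)$. Letting $\Lambda\to\infty$ and then $k_0\to0$ gives
$$\psi(x)\simeq-\kappa\ln x,\qquad\kappa=(N-1)\gamma_Nb^2A'\int_0^\infty\frac{dk}{(1+k^2)^M}>0.$$

The counterterm adds a $K$-independent constant to $\psi$. Suppose that it makes the flux converge for every $K$. Then $\psi(2x)-\psi(x)$ converges as $x\to\infty$, and by the last equation its limit is $-\kappa\ln2$. The renormalized flux therefore obeys
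$$\frac{\Pi_2(2K)}{2K}-\frac{\Pi_2(K)}K=\kappa\ln2.\tag{21}$$
It grows as $\kappa K\ln K$ for every choice of $\nu_c$, whereas $\Pi_1$ is constant. The cusp fails the short-distance condition, which completes result (ii).

## 7. Comparison with solutions of the Navier–Stokes equation

Rough data need not generate smooth or unique solutions, so the meaning of the coefficients $c_\ell$ requires proof.

Work on the torus of side $2\pi$, with sums replacing integrals. Take mean-zero Gaussian data with $\Delta(k)\le Ck^{-N-\zeta_2}$, $0<\zeta_2<2$. Let $v$ be any measurable choice of Leray solutions, that is, weakly continuous weak solutions satisfying the energy inequality. Set $\Delta_t(\mathbf k)=\langle|v_{\mathbf k}(t)|^2\rangle/(N-1)$.

*For fixed $\mathbf k$, every $\varepsilon>0$, and all $0<t,\nu\le1$,*
$$\Big|\Delta_t(\mathbf k)-\Delta(k)-\sum_{2\le2\ell<\rho}t^{2\ell}c_\ell(\mathbf k)\Big|\le C\big(t^{\rho-\varepsilon}+\sqrt\nu\big),\qquad\rho=\frac{2+\zeta_2}{2-\zeta_2}.\tag{22}$$

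The one-loop coefficient is thus exact in the inviscid limit whenever $\zeta_2$ exceeds Kolmogorov's $2/3$. The two-loop coefficient is exact for $\zeta_2>6/5$, which includes $4/3$.

To prove (22), we may take $t$ small. Fix a small $\alpha>0$ and define $\Lambda$ by $t=\Lambda^{-\eta/2-3\alpha}$. Split $v_0=u_0+z_0$ into modes below and above $\Lambda$. Gaussian tails and Bernstein's inequality give
$$\|\nabla u_0\|_{C^\alpha}\le\Lambda^{\eta/2+2\alpha},\qquad\|u_0\|_{C^\alpha}\le\Lambda^{2\alpha},\qquad\|z_0\|_2\le\Lambda^{-\zeta_2/2+\alpha},$$
except with a probability smaller than any power of $1/\Lambda$. The exceptional event is negligible, by the energy inequality and the polynomial growth in $\Lambda$ of the moments of each Taylor coefficient.

Let $u$ be the Euler solution with data $u_0$. By Appendix A, it is smooth up to time $T=c\Lambda^\alpha t$, with $\|\nabla u\|_\infty\le C/T$. For $z=v-u$, the relative-energy inequality [12] is
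$$\|z(t)\|_2^2\le\|z_0\|_2^2+\int_0^t\Big(2\|\nabla u\|_\infty\|z\|_2^2+\frac\nu2\|\nabla u\|_2^2\Big)dt'.$$
It gives $\|z\|_2^2\le C(\|z_0\|_2^2+\nu/t)$ on $[0,t]$.

A single Fourier mode of $z$ is much smaller than this. Use the identity (A4) around $u$, with $\varphi(t)$ a plane wave of momentum $\mathbf k$. By (A3), $\|\nabla\varphi\|_\infty\le C$ on $[0,t]$. Since $z_0$ has only modes above $\Lambda$,
$$|z_{\mathbf k}(t)|\le C\big(\Lambda^{-1}\|z_0\|_2+t\|z_0\|_2^2+\nu+\sqrt\nu\,\|v_0\|_2\big).$$
The first two terms are $O(\Lambda^{-1-\zeta_2/2+\alpha})$, which is $O(t^{\rho-\varepsilon})$ for small $\alpha$. We may therefore replace $v$ by $u$ in (22).

In the Lagrangian variables of Appendix A, $u_{\mathbf k}$ is the spatial mean of $Ve^{-i\mathbf k\cdot X}$. It is analytic in time and bounded by $C\|u_0\|_2$ in the disc of radius $T$. As $t/T=O(\Lambda^{-\alpha})$, a Taylor polynomial of fixed degree approximates $u_{\mathbf k}\cdot u_{-\mathbf k}$ to within $C\Lambda^{-2}\|u_0\|_2^2$. Its average has the coefficients $c_\ell$ with sharp cutoff $\Lambda$.

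By (12), a dyadic shell $q_\ell\sim\lambda$ contributes $O(\lambda^{\ell\eta-2})$ to $c_\ell(\mathbf k)$. If $\ell\eta<2$, removing the cutoff costs $Ct^{2\ell}\Lambda^{\ell\eta-2}\le C\Lambda^{-2}$. If $\ell\eta\ge2$, the whole term is $O(\Lambda^{-2})$. Finally, $2\ell<\rho$ implies $\ell\eta<2$, and the convergent terms with $2\ell\ge\rho$ are $O(t^\rho)$. This proves (22).

## 8. Conclusions and perspectives

The one-loop exponent $\zeta_2=1$ does not survive at two loops, in any dimension $N\ge3$. The cause is the pressure–strain correlation, which has no counterpart in Burgers turbulence. The two-loop equation moves the admissible exponents to $1<\zeta_2\le4/3$, away from Kolmogorov's value.

Equation (14) explains this direction. The $\ell$-loop flux carries an explicit factor $t^{2\ell-1}$, and is scale independent at $\zeta_2=2\ell/(\ell+1)$. Kolmogorov's argument assumes no explicit time dependence, which corresponds formally to $\ell=1/2$. This suggests that a resummation is needed to reach it.

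Two questions remain open. We have not evaluated $\pi_2(4/3)$, whose sign decides whether that exponent carries a direct cascade. We have also not excluded roots with $\zeta_2<1$ in a modified scheme that subtracts a power-divergent viscosity.

## Appendix A. Proof of the bounds on the vertices

### A.1 Lagrangian variables

Let $v$ be a smooth Euler solution on a torus. We write $(\cdot,\cdot)$ for the spatial mean of the bilinear scalar product, and $\|\cdot\|_2$ for the root mean square.

The norm $\|g\|$ is the Wiener norm $\sum_{\mathbf q}|g_{\mathbf q}|$, for which all constants are independent of the size of the torus. For section 7 it is instead the $C^\alpha$ norm, $0<\alpha<1$, on a fixed torus. Both are algebra norms dominating the supremum, and $Q_{ij}$ is bounded for both.

Let $X$ be the flow map, and put $V=v\circ X$, $H=\nabla X$, $\Sigma_{ij}=(\partial_jv_i)\circ X$. For an operator $L$, set $L^Xg=[L(g\circ X^{-1})]\circ X$. Let $J=H^{-1}$ and $E=JJ^T-1$. Incompressibility gives $\nabla^X=J^T\nabla$ and $\mathrm{div}^X=\mathrm{div}\,J$. Hence, with $R=(K^2-\nabla^2)^{-1}$,
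$$Q^X=J^T(1+QE)^{-1}QJ,\qquad R^X=R+R\,\mathrm{div}\,E\,(1-\nabla R\,\mathrm{div}\,E)^{-1}\nabla R.\tag{A1}$$
For $\|H-1\|\le c$, Neumann series show that $Q^X$ is bounded and analytic in $H$, both for $\|\cdot\|$ and on $L^2$. The multipliers $K^2R$, $K\nabla R$ and $\nabla R\nabla$ are bounded by one. So $f_K^X=(K^2R^X)^M$ has the same properties for the Wiener and $L^2$ norms, uniformly in $K$.

The Euler equation becomes
$$\dot H=\Sigma H,\qquad\dot\Sigma_{ij}=-(\Sigma^2)_{ij}+Q^X_{ij}\,\mathrm{tr}\Sigma^2,\qquad\dot V=Q^X(\Sigma V),\qquad\dot X=V.$$
The first two equations are closed, and the last two are then linear. Picard iteration gives a solution analytic in the complex disc $|t|\le T=c/\|\nabla v_0\|$, with
$$\|\Sigma\|\le2\|\nabla v_0\|,\qquad\|V\|_2\le C\|v_0\|_2,\qquad\|X-x\|\le C|t|\,\|v_0\|.\tag{A2}$$
For real $|t|\le T$ the Euler solution stays smooth, since its gradient is bounded.

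### A.2 Linearized and adjoint equations

If $z$ solves the linearized Euler equation, then $Z=z\circ X$ obeys $\dot Z=(2Q^X-1)\Sigma Z$.

The adjoint equation, for divergence-free $\varphi$, is
$$\partial_t\varphi+P\big[v\cdot\nabla\varphi-(\nabla v)^T\varphi\big]=0 .$$
The material derivative $g=(\partial_t+v\cdot\nabla)\varphi$ then satisfies
$$\mathrm{div}\,g=\partial_iv_j\,\partial_j\varphi_i,\qquad\partial_lg_i-\partial_ig_l=\partial_iv_j\,\partial_l\varphi_j-\partial_lv_j\,\partial_i\varphi_j .$$
Now $\partial_jg_i=Q_{ij}\,\mathrm{div}\,g+Q_{jl}(\partial_lg_i-\partial_ig_l)$, and the material derivative of $\nabla\varphi$ is $\nabla g-\nabla\varphi\nabla v$. So $\Psi=(\nabla\varphi)\circ X$ obeys a closed linear equation, with an analytic generator of norm at most $C\|\Sigma\|$. For all $t,t'$ in the disc,
$$\|Z(t)\|_2\le C\|z_0\|_2,\qquad\|\Psi(t')\|\le C\|\Psi(t)\|.\tag{A3}$$

If instead $v+z$ is an exact weak solution of (2), testing with $\varphi$ cancels the terms linear in $z$:
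$$(\varphi,z)\Big|_0^t=\int_0^t\Big[(\nabla\varphi,z\otimes z)-\nu\big(\nabla\varphi,\nabla(v+z)\big)\Big]dt'.\tag{A4}$$

### A.3 Second variation

Take $\nu=0$ and data $v_0+\epsilon z_0$. Let $O$ be a linear or quadratic observable. By (A4), the coefficient of $\epsilon^2$ in $O$ at time $t$ is
$$\tfrac12O''[z,z]+\int_0^t(\Psi,Z\otimes Z)\,dt',\tag{A5}$$
where $z$ solves the linearized equation and $\varphi(t)=O'(v(t))$.

For $O=\frac12(v,f_Kv)$, we have $O''[z,z]=(Z,f_K^XZ)$ and $\Psi(t)=f_K^X\Sigma$. Thus (A5) extends analytically to $|t|\le T$, and is bounded there by $C\|z_0\|_2^2$. Cauchy's estimate gives
$$|G_n(z_0,z_0,v_0,\dots,v_0)|\le C_n\|z_0\|_2^2\,\|\nabla v_0\|^{n-2}.$$

For $O=a\cdot v_{\mathbf k}$, with $a$ a unit vector orthogonal to $\mathbf k$, we have $O''=0$ and $\Psi(t)=-i\,a\otimes\mathbf k\,e^{-i\mathbf k\cdot X}$. By (A2), $\|\Psi(t)\|\le Ck$ in the smaller disc $|t|\le c/(\|\nabla v_0\|+k\|v_0\|)$. Cauchy's estimate now gives
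$$|F_n(z_0,z_0,v_0,\dots,v_0)_{\mathbf k}|\le C_n\,k\,\|z_0\|_2^2\,\big(\|\nabla v_0\|+k\|v_0\|\big)^{n-2}.$$

Polarize these two inequalities separately in $z_0$ and in $v_0$, and insert plane waves. This proves (10) and (11) for rational momenta. The elementary vertex $P\,\mathrm{div}$ has a continuous symbol, so the bounds extend to all momenta.

## Appendix B. The two-loop kernel

Take two modes $ae^{i\mathbf p\cdot x}$ and $a'e^{i\mathbf q\cdot x}$, and let $\mathbf s=\mathbf p+\mathbf q$. Their cross terms in $Y$ and in $\iota_B\omega$ are $-4i\mathcal V$ and $i\mathcal Z$, where
$$\mathcal V=(a'\cdot\mathbf p)\frac{\mathbf p\cdot Sa}{p^2}\,\mathbf p+(a\cdot\mathbf q)\frac{\mathbf q\cdot Sa'}{q^2}\,\mathbf q-(a\cdot\mathbf q)(a'\cdot\mathbf p)\frac{S\mathbf s}{s^2},$$
$$\mathcal Z=(B\cdot\mathbf q)a'-(B\cdot a')\mathbf q+(B'\cdot\mathbf p)a-(B'\cdot a)\mathbf p,$$
with $B=P(\mathbf p)Sa$ and $B'=P(\mathbf q)Sa'$. Wick's theorem gives
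$$\langle Y\cdot P(\iota_B\omega)\rangle=-2\int_{\mathbf p,\mathbf q}\Delta(p)\Delta(q)\sum_{a,a'}\mathcal V\cdot P(\mathbf s)\mathcal Z .$$
By isotropy we may average over the orientation of $S$. Normalize $\mathrm{tr}S^2=(N-1)(N+2)$, so that
$$\overline{S_{ij}S_{kl}}=\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac2N\delta_{ij}\delta_{kl}.$$
Then (18) takes the form (16), with kernel $\tilde h=\sum_{a,a'}\overline{\mathcal V\cdot P(\mathbf s)\mathcal Z}$.

Let $\perp$ denote a quarter turn in the plane of the triad. Put $D=\mathbf p^\perp\cdot\mathbf q=pq\sin\theta$ and $\mathbf n=\hat{\mathbf s}^\perp$, so that $\mathbf n\cdot\mathbf q=-\mathbf n\cdot\mathbf p=D/s$. There are three cases.

**Both polarizations in the plane.** Here $a=\hat{\mathbf p}^\perp$, $a'=\hat{\mathbf q}^\perp$, and $\mathcal Z$ lies in the plane. With $\sigma_r=\hat{\mathbf r}\cdot S\hat{\mathbf r}^\perp$ and $\tau_r=\hat{\mathbf r}^\perp\cdot S\hat{\mathbf r}^\perp$,
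$$\mathbf n\cdot\mathcal V=\frac{D^2}{pqs}(\sigma_p+\sigma_q+\sigma_s),\qquad\mathbf n\cdot\mathcal Z=\frac D{pqs}(q^2\tau_p-p^2\tau_q).$$
Since $\overline{\sigma_r\tau_p}=2(\hat{\mathbf r}\cdot\hat{\mathbf p}^\perp)(\hat{\mathbf r}\cdot\hat{\mathbf p})$, the contribution is $2D^4/(pqs)^2$ times
$$\frac{\mathbf p\cdot\mathbf q}{p^2}+\frac{\mathbf p\cdot\mathbf q}{q^2}+\frac{q^2\,\mathbf p\cdot\mathbf s}{p^2s^2}+\frac{p^2\,\mathbf q\cdot\mathbf s}{q^2s^2}=\frac{(p^2+q^2)\,[s^4-(p^2-q^2)^2]}{2p^2q^2s^2}-1 .$$

**One polarization normal to the plane.** If $a$ is normal and $a'=\hat{\mathbf q}^\perp$, then
$$P(\mathbf s)\mathcal V=\frac{D^2}{pqs}(\hat{\mathbf p}\cdot Sa)\,\mathbf n,\qquad\mathbf n\cdot\mathcal Z=\frac Ds\Big(\frac qp\,\hat{\mathbf p}^\perp+\hat{\mathbf q}^\perp\Big)\cdot Sa .$$
The average of the product is $-D^4/(pqs)^2$. There are $2(N-2)$ such choices.

**Both polarizations normal.** Then $\mathcal V=0$.

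Adding the three cases,
$$\tilde h=\sin^4\theta\left[(p^2+q^2)\Big(1-\frac{(p^2-q^2)^2}{s^4}\Big)-\frac{2(N-1)p^2q^2}{s^2}\right].$$
Only the part even under $\mathbf q\to-\mathbf q$ contributes to the integral. Using $p^2+q^2=2pq\sqrt{1+y^2}$ and $s^2=2pq\,(\sqrt{1+y^2}+\cos\theta)$, this part is
$$(p^2+q^2)\sin^4\theta\left[1-\frac{y^2(y^2+1+\cos^2\theta)}{(y^2+\sin^2\theta)^2}-\frac{N-1}{2(y^2+\sin^2\theta)}\right],$$
which rearranges to (19).
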